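# Minimax forecasting of high-dimensional functional time series with unrestricted dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A panel of curves is recorded over time as the sum of a latent stationary signal and white noise with unknown covariance. We determine how accurately its next value can be forecast when no model is assumed for the dynamics of the signal. Consider a Gaussian series represented by $q$ basis coefficients, with canonical correlations $\rho_1\ge\rho_2\ge\cdots$ between past and future. From $n$ observations we construct, in polynomial time, a forecast whose excess risk is at most $\sum_j\min(\rho_j^2/\lceil j/q\rceil,\,q/n)$ up to logarithmic factors. We prove that this is the minimax rate for every sequence of upper bounds on the $\rho_j$. The result needs no finite order, mixing rate, eigengap or identification condition. It yields minimax rates for panels of curves with infinite-dimensional dynamics and, after aggregation, for sparse forecasting from exponentially many curves.

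*Key words:* Canonical correlation; Forecasting; Functional time series; High-dimensional data; Minimax rate; Oracle inequality.

*JEL code:* C14, C32, C53, C55

## 1 Introduction

Curves recorded in time order are commonly analysed by reducing each curve to a few coefficients and fitting a vector autoregression; see Bosq (2000), Bathia et al. (2010) and Aue et al. (2015). Guo and Qiao (2023) and Fang et al. (2022) extended this approach to panels of many curves. Mas and Roche (2026) recently obtained minimax prediction rates for a functional autoregression.

We work in the setting of Chang et al. (2024). The observed $p$-vector of curves on a compact interval $\mathcal U$ satisfies

$$\mathbf W_t(\cdot)=\mathbf X_t(\cdot)+\mathbf e_t(\cdot),\qquad t=1,\dots,n,\tag{1}$$

where $\mathbf X_t$ is a latent stationary signal and $\mathbf e_t$ is white noise with unrestricted covariance. Autocovariances at non-zero lags are free of the noise. Chang et al. use this fact to estimate sparse coefficients in vector functional autoregression (VFAR) and scalar-on-function linear regression (SFLR), among other models. Their rates depend on a stability measure, on eigengaps, and on the strength of a fixed number of lagged instruments.

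A main purpose of fitting such models is prediction, and the coefficients do not determine the best forecast. Under (1), the best forecast of $\mathbf X_{n+1}$, and of $\mathbf W_{n+1}$, generally involves the whole observed past and the noise covariance, even when $\mathbf X_t$ is a first-order VFAR. This paper asks how well that forecast can be learned from one trajectory, and which feature of the dynamics governs the answer.

The closest earlier results restrict the memory or the order of the process. Goldenshluger and Zeevi (2001) treat autoregressions with geometrically decaying coefficients. For finite-dimensional state-space models, the bounds of Tsiamis and Pappas (2020) deteriorate with the memory of the Kalman filter. Rashidinejad et al. (2020) remove this dependence when the filter has real eigenvalues. Lee (2022) obtains near-optimal rates for a finite-order system driven by observed inputs, provided that there is no process noise and the sample is longer than the memory. We borrow from Lee the idea of making low-rank corrections at geometrically growing scales.

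Three obstacles arise in our setting. The innovations are not observed. Without mixing, sample autocovariances need not be close to their expectations. Finally, the optimal rate requires windows containing nearly $n$ scalar variables, a regime in which the usual blocking arguments give nothing.

We make three contributions.

1. We give an oracle inequality for every stationary Gaussian signal in white noise, of finite or infinite order, and a lower bound that matches it up to logarithms for every profile of canonical correlations. The forecast adapts to the profile and takes polynomial time.
2. We prove that a long window of a non-mixing Gaussian series is excited in all directions, and that its future is dominated by its past, at a sample size nearly linear in the dimension of the window.
3. We derive minimax rates for functional panels, including a sparse regime with $p\gg n$. We also show that sparsity of the latent transition operator alone cannot make forecasting possible in that regime.

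Our results concern forecasts rather than structural coefficients, and they assume Gaussianity. The powers of the logarithms are not optimized. The paper is theoretical and contains no numerical study.

Section 2 defines the measure of complexity. Section 3 presents the procedure and the main theorems. Section 4 applies them to functional panels. Proofs are in the Appendix.

**Notation.** Let $[m]=\{1,\dots,m\}$ and $n\ge3$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm or the $L_2$ norm of curves, and $\|\cdot\|_{\rm F}$ for the Frobenius norm. The symbol $\preceq$ denotes the positive semidefinite order, and $A\oplus B$ is block diagonal. For $G\succ0$, put $|v|_G=|G^{-1/2}v|$ and $\|M\|_G=\|G^{-1/2}MG^{-1/2}\|_{\rm F}$. We write $\mathbb E(\xi;\mathcal A)=\mathbb E(\xi1_{\mathcal A})$. The positive constants $c,C$, and those implicit in $\lesssim$, are absolute unless stated otherwise.

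## 2 Autocovariance-based measure of complexity

### 2.1 Setting

Let $w_t\in\mathbb R^q$ collect $q$ linear functionals of $\mathbf W_t$. For example, these may be the first $d$ basis coefficients of each curve, so that $q=pd$.

**Condition 1.** $w_t=\chi_t+e_t$ for $t\in\mathbb Z$, where $\{\chi_t\}$ is centred, stationary and Gaussian, and the $e_t$ are i.i.d. $N(0,R)$, independent of $\{\chi_t\}$, with $R\succ0$.

**Condition 2.** A number $\ell$ is known such that ${\rm Cov}(w_t)\preceq n^{-1}e^{\ell}R$.

Condition 1 does not require the signal to be ergodic or to have a spectral density. Condition 2 implies $\ell\ge\log n$. It holds with $\ell\asymp\log n$ whenever the signal-to-noise ratio is at most polynomial in $n$.

Let $\mathcal F_t=\sigma(w_i:i\le t)$. Our target is the ideal forecast $w_t^*=\mathbb E(w_t\mid\mathcal F_{t-1})$, whose error covariance is $V={\rm Cov}(w_t-w_t^*)$. The loss of a forecast $\hat w$ based on $w_1,\dots,w_n$ is $|\hat w-w^*_{n+1}|_V^2$. This is its excess standardized squared prediction error, conditionally on the past.

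### 2.2 Canonical correlations between past and future

Define the window $x_t^m=(w_{t+1}^\top,\dots,w_{t+m}^\top)^\top$. Following Akaike (1975), for $j\le qm$ let

$$\rho_j(m)=\max_{\dim\mathcal V=j}\ \min_{0\ne a\in\mathcal V}\frac{{\rm sd}\{\mathbb E(a^\top x_0^m\mid\mathcal F_0)\}}{{\rm sd}(a^\top x_0^m)},\tag{2}$$

where $\mathcal V$ ranges over subspaces of $\mathbb R^{qm}$. Put $\rho_j(m)=0$ for $j>qm$, and $\rho_j=\rho_j(n)$. By (2), these numbers increase with $m$. They cannot increase when we pass to a subvector or add independent white noise. Our measure of complexity is

$$\Psi_n=\Psi_n(\rho)=\sum_{j=1}^n\min\Big\{\frac{\rho_j^2}{\lceil j/q\rceil},\ \frac qn\Big\}.\tag{3}$$

**Remark 2.1.** Let $q\le n$.

(i) If $\rho_j\le j^{-\alpha}$ with $\alpha>1/2$, then $\Psi_n\lesssim(q/n)^{1-1/(2\alpha)}$, with a constant depending on $\alpha$. For fixed $q$ and any $\alpha>0$, we have $\Psi_n=O(n^{-2\alpha/(2\alpha+1)})$.

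(ii) If the block Hankel matrix of the autocovariances at positive lags has rank at most $r$, then $\rho_j=0$ for $j>r$, and $\Psi_n\le rq/n$. This holds however persistent the signal is.

## 3 Multiscale minimum distance estimation framework

### 3.1 An illustrative example

Let $q=1$ and let $\chi_t$ be a first-order autoregression with coefficient close to one. The ideal forecast then averages many past observations. An autoregression of order $L$ can incur a truncation error of order $1/L$ and an estimation error of order $L/n$, which suggests the rate $n^{-1/2}$.

Yet $T_m={\rm Cov}(x_0^m)$ has a simple structure: $T_{2m}-T_m\oplus T_m$ has rank at most two for every $m$. Such hierarchical low-rank structure is familiar in numerical analysis (Hackbusch, 1999). It suggests doubling the window repeatedly and making, at each scale, only the corrections that the sample autocovariances demand.

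### 3.2 A general estimation procedure

Let $c_0$ be a small and $C_0$ a large absolute constant, and suppose that $n\ge q\ell^4/c_0$. Let $L$ be the largest power of two not exceeding $c_0n/(q\ell^4)$. Put

$$N=n-L+1,\qquad\delta_m=C_0\{m(q+\ell)/n\}^{1/2}.$$

**Step 1.** Given $N$ consecutive observations, relabelled $w_1,\dots,w_N$, compute the matrices of sample autocovariances

$$\widehat T_m=\frac1{N-m+1}\sum_{t=0}^{N-m}x_t^m(x_t^m)^\top,\qquad m=1,2,4,\dots,L.$$

**Step 2.** Put $Q_1=\widehat T_1$. For $m=2,4,\dots,L$, define

$$Q_m=\arg\min_{Q=Q^\top}\|Q-Q_{m/2}\oplus Q_{m/2}\|_{\widehat T_m}\quad\text{subject to}\quad(1-\delta_m)\widehat T_m\preceq Q\preceq(1+\delta_m)\widehat T_m.\tag{4}$$

To solve (4), clip the eigenvalues of $\widehat T_m^{-1/2}(Q_{m/2}\oplus Q_{m/2})\widehat T_m^{-1/2}$ to $[1-\delta_m,1+\delta_m]$ and transform back.

**Step 3.** Viewed as the covariance matrix of $L$ consecutive observations, $Q_L$ determines a regression of the $k$th observation on the preceding $k-1$. For each $k\in[L]$, run Steps 1 and 2 on the $N$ observations ending at time $n+1-k$, and apply the $k$th regression to $w_{n+2-k},\dots,w_n$. Call the fitted value $\hat w_k$ and the residual covariance $\Lambda_k$. Output

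$$\widehat V=\Big(\frac1L\sum_{k=1}^L\Lambda_k^{-1}\Big)^{-1},\qquad\hat w=\widehat V\,\frac1L\sum_{k=1}^L\Lambda_k^{-1}\hat w_k.$$

If a matrix to be inverted is singular, output $\hat w=0$ and $\widehat V=I$. The total cost is $O(n^4)$ operations, counting eigendecompositions at cubic cost. Averaging over window lengths follows Yang and Barron (1999) and Han et al. (2024).

### 3.3 Theoretical properties

**Theorem 1.** *The constants $c_0$ and $C_0$ can be chosen so that, under Conditions 1 and 2 and for $n\ge q\ell^4/c_0$,*

$$\mathbb E\min\{1,|\hat w-w_{n+1}^*|_V^2\}\le C\ell^5\Psi_n+e^{-\ell}.\tag{5}$$

*Moreover, there is an event $\mathcal A$ with $\mathbb P(\mathcal A)\ge1-e^{-\ell}$ such that the Kullback–Leibler divergence satisfies*

$$\mathbb E\big[{\rm KL}\{N(w^*_{n+1},V)\,\|\,N(\hat w,\widehat V)\};\mathcal A\big]\le C(\ell^5\Psi_n+q^2/n).\tag{6}$$

Given $1\ge\varrho_1\ge\dots\ge\varrho_n\ge0$, let $\mathcal P(\varrho)$ be the class of series satisfying Condition 1, ${\rm Cov}(w_t)\preceq9R$ and $\rho_j\le\varrho_j$ for all $j\in[n]$.

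**Theorem 2.** *For $2\le q\le n$ and every such sequence $\varrho$,*

$$\inf_{\tilde w}\sup_{\mathcal P(\varrho)}\mathbb P\Big\{|\tilde w-w^*_{n+1}|_V^2\ge\frac{c\,\Psi_n(\varrho)}{\log^2n}\Big\}\ge\frac12,$$

*where the infimum is over all forecasts based on $w_1,\dots,w_n$.*

**Remark 3.1.** (i) With $\ell=A\log n$, the last term in (5) is $n^{-A}$. Apart from this term, the minimax risk over $\mathcal P(\varrho)$ under the truncated loss is $\min\{1,\Psi_n(\varrho)\}$ up to logarithmic factors. One procedure attains it for all $\varrho$ simultaneously.

(ii) The term $q^2/n$ in (6) comes from estimating the unrestricted matrix $V$. It does not enter the point forecast, and (6) needs no truncation of the loss.

Sparse transition operators permit coefficient estimation when $q\gg n$ (Chang et al., 2024). They do not permit forecasting, even if they are known.

**Proposition 1.** *Let $1\le r\le\min(q/2,n)$. Suppose it is known that $r$ given coordinates of $\chi_t$ are independent first-order autoregressions with coefficient $1/2$ and unit innovation variance, and that the others vanish. Then*

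$$\inf_{\tilde w}\ \sup_{I/4\preceq R\preceq4I}\mathbb P\{|\tilde w-w^*_{n+1}|_V^2\ge c\,r\min(1,q/n)\}\ge1/2.$$

## 4 Applications

In this section $\{\mathbf W_t\}$ is centred, stationary and Gaussian in $L_2(\mathcal U)^p$. Coefficients refer to a fixed orthonormal basis of $L_2(\mathcal U)$.

### 4.1 High-dimensional VFAR and infinite-order dynamics

Let $w_t^{(d)}\in\mathbb R^{pd}$ contain the first $d$ coefficients of each curve. Let $\mathbf W^*$ be the conditional mean of $\mathbf W_{n+1}$ given all past curves. Let $\mathbf W^{*(d)}$ be the vector of curves built from the ideal forecast of $w^{(d)}_{n+1}$ given its own past.

Fix $A\ge3$, $\alpha>1/2$ and $\beta>0$. The class $\mathcal C(\alpha,\beta)$ consists of the series with $\|{\rm Cov}(\mathbf W_t)\|\le3$ such that, for every $d\in[n]$:

- $w_t^{(d)}$ satisfies Conditions 1 and 2 with $\ell=A\log n$, and $\rho_j\le j^{-\alpha}$ for all $j$;
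- $\mathbb E\|\mathbf W^{*(d)}-\mathbf W^*\|^2\le d^{-2\beta}$.

If $\mathbf X_t$ is a first-order VFAR, then (2) and the Markov property bound $\rho_j$ by the $j$th canonical correlation between $\mathbf X_0$ and $\mathbf X_1$. The class also contains series that obey no finite-order model.

Put $\gamma=1-1/(2\alpha)$ and $d=\lceil(n/p)^{\gamma/(2\beta+\gamma)}\rceil$. Let $\widehat{\mathbf W}$ be built from the forecast of Section 3.2 for $w_t^{(d)}$, or be zero if $n<pd\ell^4/c_0$.

**Theorem 3.** *Let $p\le n$ and $\eta_n=(p/n)^{2\beta\gamma/(2\beta+\gamma)}$. Then*

$$\sup_{\mathcal C(\alpha,\beta)}\mathbb E\min\{1,\|\widehat{\mathbf W}-\mathbf W^*\|^2\}\lesssim\eta_n\log^5n.$$

*If $p\ge n^{1/(2\alpha+1)}$, every forecast has maximal risk at least $c\eta_n$. The constants depend only on $(A,\alpha,\beta)$.*

### 4.2 High-dimensional SFLR and sparse forecasting

Now let $p$ be arbitrary, and let $Y_t$ be a centred scalar series, jointly stationary and Gaussian with $\mathbf W_t$. Write $Y^*$ for the conditional mean of $Y_{n+1}$ given the past of both series, and $v$ for its error variance. Applying this to $(Y_t,\mathbf W_{t+1})$ covers prediction in SFLR from current and past noisy curves. Assume that $e^{-\ell}\le v\le{\rm Var}(Y_t)\le e^\ell/n$.

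For $S\subset[p]$ and $d\in[n]$, let $w_t^{S,d}$ consist of $Y_t$ and the first $d$ coefficients of the curves in $S$. Let $\Psi_n^{S,d}$ be its complexity (3), and let $v_{S,d}$ be the error variance of the ideal forecast of $Y_{n+1}$ from its past. Put $n'=\lfloor n/2\rfloor$. Call $(S,d)$ admissible if $w_t^{S,d}$ satisfies Conditions 1 and 2 and $n'\ge(|S|d+1)\ell^4/c_0$.

We combine the subsets by a progressive mixture (Yang and Barron, 1999). Index candidates by $\mu=(S,d,\sigma^2)$, with $\sigma^2\in\{e^{j/n}:j\in\mathbb Z,|j|\le n\ell\}$, and give them prior probabilities $\pi_\mu\propto2^{-|S|}\binom p{|S|}^{-1}$. Let $\widehat Y_{t,\mu}$ be the forecast of $Y_t$ obtained by applying Section 3.2 to the preceding $n'$ values of $w^{S,d}$, or zero if the dimension is too large. Let $f_{t,\mu}$ be the density of

$$(1-n^{-1})N(\widehat Y_{t,\mu},\sigma^2)+n^{-1}N(0,e^\ell).$$

For $0\le k\le n-n'$, let $f^{(k)}$ be the mixture of the $f_{n+1,\mu}$ with weights proportional to $\pi_\mu\prod_{t=n+1-k}^nf_{t,\mu}(Y_t)$. Our forecast $\widehat Y$ is the median of the average of the $f^{(k)}$. Unlike the procedure of Section 3.2, this step enumerates subsets and is not polynomial in $p$.

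For the lower bound, fix $A\ge3$ and $\ell=A\log n$. Let $\mathcal S(s,r,\beta)$ be the class of such series for which some $S$ with $|S|\le s$ has the following properties for all $d\in[n]$: the series $w_t^{S,d}$ satisfies Conditions 1 and 2, it has $\rho_j=0$ for $j>r$, and $\log(v_{S,d}/v)\le d^{-2\beta}$.

**Theorem 4.** *(i) For every admissible $(S,d)$,*

$$\mathbb E\min\Big\{1,\frac{(\widehat Y-Y^*)^2}v\Big\}\lesssim\log\frac{v_{S,d}}v+\ell^6\Psi_n^{S,d}+\frac{|S|\log(ep/|S|)+\ell}n.$$

*(ii) Let $s,r\ge1$, $s\le p$ and $sr\log n\le n$. Under this loss, the minimax risk over $\mathcal S(s,r,\beta)$ is at least*

$$c\min\Big\{1,\Big(\frac{sr}n\Big)^{2\beta/(2\beta+1)}+\frac{s\log(ep/s)}n\Big\}.$$

*The forecast $\widehat Y$ attains this rate within a factor $C\log^6n$, without knowing $(s,r,\beta)$. The constants in (ii) depend only on $(A,\beta)$.*

# Appendix

Section A states the result on sample autocovariances that replaces mixing. Section B contains all proofs.

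## A Further non-asymptotic results

Let $\Omega_m={\rm Cov}(x_0^m\mid\mathcal F_0)$ and $S_L=\sum_{t=0}^{N-L}x_t^L(x_t^L)^\top$.

**Proposition 2.** *Under the assumptions of Theorem 1, with probability at least $1-e^{-3\ell}$,*

$$S_L\succeq\frac N{40}\,\Omega_L,\tag{A.1}$$

$$\sum_{t=N-L+1}^Nx_t^L(x_t^L)^\top\preceq CS_L.\tag{A.2}$$

A direct use of the block small-ball method (Simchowitz et al., 2018) would require $n\gtrsim qL^2$. We apply that method separately in narrow frequency bands, each of which has effective dimension $O(q\ell)$. This reduces the requirement to $n\gtrsim qL\ell^4$.

## B Technical proofs

Theorem 1, Proposition 2 and the procedure are equivariant under invertible linear maps of $w_t$. In their proofs we therefore take $V=I$. We fix $C_0$ first and then take $c_0$ small. This makes $\ell$ large and $\delta_L$ small.

Put $\kappa=e^\ell/n$. Since $R\preceq V\preceq{\rm Cov}(w_t)\preceq\kappa R$, we have $R\succeq\kappa^{-1}I$ and ${\rm Cov}(w_t)\preceq\kappa I$. Hence

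$$\Omega_m\succeq\kappa^{-1}I,\qquad{\rm Cov}(x_0^m)\preceq m\kappa I,\qquad\mathbb P\Big(\sum_{t=1}^{2n}|w_t|^2>e^{7\ell}\Big)\le2e^{-5\ell},\tag{B.1}$$

the last by Markov's inequality.

The innovations $u_t=w_t-w_t^*$ are i.i.d. $N(0,I)$. Let $u_t^m$ stack $u_{t+1},\dots,u_{t+m}$. The Wold decomposition gives

$$x_t^m=\Theta_m(u_t^m+z_t^m),\qquad\Omega_m=\Theta_m\Theta_m^\top.\tag{B.2}$$

Here $\Theta_m$ is block lower triangular and Toeplitz with identity diagonal blocks, and $z_t^m$ is $\mathcal F_t$-measurable. By (2) and (B.1), for $m\le n$ the eigenvalues of ${\rm Cov}(z_t^m)$ are

$$\tau_j(m)=\rho_j(m)^2/\{1-\rho_j(m)^2\}\le e^{2\ell}.$$

### B.1 Auxiliary lemmas

For $G\succ0$ and a subspace $\mathcal N$, let $\|M\|_{G,\mathcal N}$ be the Frobenius norm of $(v_i^\top Mv_j)_{i,j}$, where $\{v_i\}$ is a basis of $\mathcal N$ that is orthonormal for the quadratic form $G$. Then $\|M\|_{G,\mathcal N}\le\|M\|_G$. If $G\succeq aG'$ on $\mathcal N$, then $\|M\|_{G,\mathcal N}\le a^{-1}\|M\|_{G',\mathcal N}$.

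The first lemma adapts the sharp oracle inequality of Koltchinskii et al. (2011).

**Lemma 1.** *Let $Q$ be the $\|\cdot\|_G$-projection of a symmetric matrix $P$ onto $\{T:(1-\delta)G\preceq T\preceq(1+\delta)G\}$. For every $T$ in this set and every subspace $\mathcal N$ of codimension $r$,*

$$\|Q-T\|_G^2\le\|P-T\|_{G,\mathcal N}^2+16r\delta^2.$$

*Proof.* By congruence, take $G=I$. Let $\Pi$ project onto $\mathcal N$, and put

$$F=\Pi(P-T)\Pi,\qquad D=P-Q,\qquad D'=P-T-F.$$

Then ${\rm rank}\,D'\le2r$. Because $Q$ is obtained by clipping, $\|Q-I\|\le\delta$ and $\langle Q-I,D\rangle=\delta\|D\|_*$, where $\|\cdot\|_*$ is the nuclear norm.

Let $\Pi_0$ project onto $\ker D'$, and put $K=\delta\,{\rm sign}(D')+\Pi_0(T-I)\Pi_0$. Then $\|K\|\le\delta$ and $\langle K,D'\rangle=\delta\|D'\|_*$. Duality of the two norms gives $\langle Q-I-K,D-D'\rangle\ge0$.

With $\Delta=Q-T$ and $H=K-(T-I)$, this reads $\langle\Delta,\Delta-F\rangle\le\langle H,\Delta-F\rangle$. Therefore

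$$\|\Delta\|_{\rm F}^2+\|\Delta-F\|_{\rm F}^2-\|F\|_{\rm F}^2\le\|H\|_{\rm F}^2+\|\Delta-F\|_{\rm F}^2.$$

Finally, $\|H\|\le2\delta$ and $\Pi_0H\Pi_0=0$, so ${\rm rank}\,H\le4r$ and $\|H\|_{\rm F}^2\le16r\delta^2$. $\square$

The next lemma is a standard Fourier-domain bound; compare Lee (2022).

**Lemma 2.** *If $m\le e^\ell$ and $m(q+\ell)\le N'$, then with probability at least $1-e^{-4\ell}$,*

$$\Big\|\sum_{t=0}^{N'-m}u_t^m(u_t^m)^\top-(N'-m+1)I\Big\|\le C\{N'm(q+\ell)\}^{1/2}.$$

*Proof.* Pad $u_1,\dots,u_{N'}$ with zeros and sum over all windows. The resulting matrix minus $N'I$ is block Toeplitz. Its norm is at most $\sup_\theta\|F(\theta)\|$, where

$$F(\theta)=\sum_{|s-t|<m}e^{{\rm i}(s-t)\theta}u_tu_s^\top-N'I.$$

For a complex unit vector $v$, the quantity $v^*F(\theta)v$ is a centred Gaussian quadratic form. Its matrix has operator norm at most $2m$ and squared Frobenius norm at most $2mN'$. By the Hanson–Wright inequality (Rudelson and Vershynin, 2013), its modulus exceeds $C\{(mN'x)^{1/2}+mx\}$ with probability at most $2e^{-x}$.

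Take $x=C(q+\ell)$, a $1/4$-net of $9^{2q}$ vectors $v$, and a grid of $O(m)$ frequencies. The grid suffices by Bernstein's inequality for trigonometric polynomials. This bounds the supremum by $C[\{N'm(q+\ell)\}^{1/2}+m(q+\ell)]$ with probability at least $1-e^{-5\ell}$.

The incomplete windows are padded windows of the first or the last $m-1$ innovations. The same bound with $m-1$ in place of $N'$ shows that they contribute at most $Cm(q+\ell)$. $\square$

**Lemma 3.** *Let $1\le k\le K\le e^k$ and $J=\lfloor K/k\rfloor$. Let $\{y_t\}$ be a centred, stationary, scalar Gaussian sequence with variance at most $e^k$. With probability at least $1-3e^{-J/4}$,*

$$y_{K+1}^2\le C\Big(\sum_{t=1}^Ky_t^2+e^{-2k}\Big).$$

*Proof.* Let $y=(y_1,\dots,y_K)^\top$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $T={\rm Cov}(y)$, and put $\mu=\max(\lambda_J,e^{-3k})$. Since $\lambda_1\le e^{2k}$,

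$$\det(I+T/\mu)\le(1+e^{5k})^J2^K\le e^{7K}.$$

Add independent white noise of variance $\mu$ to the sequence. The determinant of $T+\mu I$ is the product of the prediction variances of the noisy sequence from $0,\dots,K-1$ past values, and these decrease. So the prediction variance from $K$ past values is at most $e^7\mu$. That is, for some deterministic $\phi$, the residual $\zeta=y_{K+1}-\phi^\top y$ satisfies

$${\rm Var}(\zeta)+\mu|\phi|^2\le e^7\mu.$$

With probability at least $1-2e^{-J/2}$, we then have $y_{K+1}^2\le2e^7(|y|^2+\mu J)$. If $\mu=e^{-3k}$, then $\mu J\le e^{-2k}$. Otherwise $|y|^2$ stochastically dominates $\mu\chi_J^2$, so $\mu J\le4|y|^2$ with probability at least $1-e^{-J/4}$. $\square$

For the lower bounds, let $\varepsilon_t\in\mathbb R^{q_1}$ and $\omega_t\in\mathbb R^{q_2}$ be independent standard Gaussian white noises, and consider

$$y_t=\sum_{k=1}^mH_k\omega_{t-k}+\varepsilon_t.\tag{B.3}$$

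Write $H=(H_1,\dots,H_m)$ and $\|H\|_\infty=\sup_\theta\|\sum_kH_ke^{{\rm i}k\theta}\|$. Suppose that $\|H\|_\infty\le1/2$. The spectral density of $(y_t,\omega_t)$, multiplied by $2\pi$, then lies between $I/4$ and $9I/4$. So this series satisfies Condition 1 with $R=I/4$, its covariance is at most $9R$, and $V=I$.

A unit linear functional of its future has standard deviation at least $1/2$. The conditional mean of that functional given the past has standard deviation at most $\|H\|_\infty$. Only $y_1,\dots,y_m$ are correlated with the past. Hence

$$\rho_1\le2\|H\|_\infty,\qquad\rho_j=0\quad(j>q_1m).\tag{B.4}$$

Appending independent white noise coordinates preserves these properties.

**Lemma 4.** *Let $0<\sigma^2\le1/n$. For every forecast $\tilde y$ in (B.3), there is an $H$ with*

$$\|H\|_\infty^2\le C\sigma^2m(q_1+q_2+\log m),\qquad\|H\|_{\rm F}^2\le Cq_1q_2m\sigma^2,$$

*under which $\mathbb P(|\tilde y-y^*_{n+1}|^2\ge cq_1q_2m\sigma^2)\ge1/2$.*

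*Proof.* Give the entries of $H$ independent $N(0,\sigma^2)$ priors. The two norm bounds hold with probability at least $0.9$. For the first, apply the usual bound on the norm of a Gaussian matrix on a grid of $O(m)$ frequencies. For the second, use Markov's inequality.

Reveal the whole sequence $\{\omega_t\}$. Let $\xi_t$ stack $\omega_{t-1},\dots,\omega_{t-m}$, and put $\xi=\xi_{n+1}$. The coordinates of $y_{n+1}^*=H\xi$ are independent and Gaussian under the posterior, with variance

$$\xi^\top\Big(\sigma^{-2}I+\sum_{t=1}^n\xi_t\xi_t^\top\Big)^{-1}\xi\ \ge\ \frac{|\xi|^4}{\sigma^{-2}|\xi|^2+\sum_{t=1}^n(\xi_t^\top\xi)^2}.$$

For $t\le n$, the product $\xi_t^\top\xi$ is a sum of $m$ uncorrelated centred terms, each of variance $q_2$. Thus $\mathbb E\sum_t(\xi_t^\top\xi)^2=nmq_2$. Also $|\xi|^2\sim\chi^2_{mq_2}$. So the posterior variance is at least $cmq_2\sigma^2$ with probability at least $0.9$.

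A centred Gaussian measure gives the most mass to centred balls. On this event, therefore, the loss exceeds $cq_1q_2m\sigma^2$ with posterior probability at least $0.9$. All the bounds hold together with probability at least $0.7$, and averaging over the prior yields the required $H$. $\square$

### B.2 Proof of Proposition 2

**A filter bank.** Put $k=\lceil20\ell\rceil$. Let $h=(h_0,\dots,h_{M_0-1})$ be the $k$-fold convolution of the uniform weights on $\{0,\dots,9L-1\}$, scaled so that $|h|=1$. Put $M=M_0+L-1\le10kL$.

The Fourier transform of $h$ satisfies $|\hat h|\le M_0^{1/2}$ everywhere. Since $\pi/9<1/e$, it satisfies $|\hat h(\theta)|\le M_0^{1/2}e^{-k}$ for $1/L\le|\theta|\le\pi$.

For $\theta_b=2\pi b/M_0$ with $0\le b<M_0$, consider the $2M_0$ filters

$$g_j=M_0^{-1/2}h_j\cos(j\theta_b)\qquad\text{and}\qquad g_j=M_0^{-1/2}h_j\sin(j\theta_b).$$

Each has $|\hat g|\le1$, and $|\hat g(\theta)|\le e^{-k}$ when $\theta$ is at distance at least $1/L$ from $\pm\theta_b$, modulo $2\pi$.

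For $a=(a_1,\dots,a_L)\in\mathbb R^{qL}$, put

$$y_t(a)=a^\top x_t^L,\qquad y_t(g,a)=\sum_jg_jy_{t+j}(a)=(g*a)^\top x_t^M,\qquad\sigma^2(g,a)={\rm Var}\{y_t(g,a)\mid\mathcal F_t\}.$$

Parseval's identity gives $\sum_g(\sum_jg_jv_j)^2=\sum_jh_j^2v_j^2$ for every vector $v$. Hence

$$\sum_gy_t(g,a)^2=\sum_jh_j^2y_{t+j}(a)^2,\qquad\sum_g\sigma^2(g,a)=\sum_jh_j^2{\rm Var}\{y_j(a)\mid\mathcal F_0\}\ge a^\top\Omega_La.\tag{B.5}$$

Let $\mathcal T=\{0,\dots,N-M\}$ and $\mathcal T'=\{N-M+1,\dots,N\}$. Note that $|\mathcal T|\ge N/2$. By (B.5),

$$\sum_g\sum_{t\in\mathcal T}y_t(g,a)^2\le a^\top S_La,\qquad\sum_{t=N-L+1}^Ny_t(a)^2\le\sum_g\sum_{t\in\mathcal T'}y_t(g,a)^2.\tag{B.6}$$

**A net for each band.** Fix $g$, with frequency $\theta_b$. Let $\mathcal K_g$ be the space of $a$ for which $\hat a(\theta)=\sum_ja_je^{{\rm i}j\theta}$ vanishes to order $k$ at $\theta_b$, and hence also at $-\theta_b$. Its codimension is at most $2qk$.

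For $a\in\mathcal K_g$ with $|a|\le1$, Taylor's formula gives $|\hat a|\le L^{1/2}/k!\le L^{1/2}e^{-k}$ within $1/L$ of $\pm\theta_b$. Elsewhere, $|\hat g||\hat a|\le L^{1/2}e^{-k}$. Thus $|g*a|\le L^{1/2}e^{-k}$.

Take an $e^{-k}$-net of the unit ball of $\mathcal K_g^\perp$ with at most $e^{4qk^2}$ points. Every unit vector $a$ then has a net point $a_g$ with $|g*(a-a_g)|\le2L^{1/2}e^{-k}$. Outside the exceptional event in (B.1), it follows that for $0\le t\le N$,

$$|y_t(g,a)-y_t(g,a_g)|\le e^{-k/2},\qquad|\sigma(g,a)-\sigma(g,a_g)|\le e^{-k/2}.\tag{B.7}$$

**Bounds on the net.** Fix $g$ and a net point, and write $y_t$ and $\sigma^2$ for the corresponding quantities. We may assume that $\sigma>0$. The variable $y_t$ is $\mathcal F_{t+M}$-measurable, and $\mathbb E(e^{-y_t^2/\sigma^2}\mid\mathcal F_t)\le3^{-1/2}$.

Condition successively within each residue class modulo $M$, and apply Hölder's inequality across the classes. This gives

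$$\mathbb E\exp\Big(-\frac1{M\sigma^2}\sum_{t\in\mathcal T}y_t^2\Big)\le3^{-|\mathcal T|/(2M)}.$$

Except with probability $e^{-|\mathcal T|/(4M)}$, we therefore have

$$\sum_{t\in\mathcal T}y_t^2\ge|\mathcal T|\sigma^2/4.\tag{B.8}$$

Next put $K=\lfloor|\mathcal T|/M\rfloor$ and $J=\lfloor K/k\rfloor$. For each $t\in\mathcal T'$, apply Lemma 3 to $y_{t-KM},\dots,y_{t-M},y_t$. The indices $t-M,\dots,t-KM$ lie in $\mathcal T$, and they are disjoint for different $t$. Except with probability $3Me^{-J/4}$,

$$\sum_{t\in\mathcal T'}y_t^2\le C\sum_{t\in\mathcal T}y_t^2+CMe^{-2k}.\tag{B.9}$$

For small $c_0$ we have $J\ge20qk^2$. So (B.8) and (B.9) hold for all filters and all net points, except with probability

$$2M_0(3M+1)e^{4qk^2-J/4}\le e^{-4\ell}.$$

**Conclusion.** Let $|a|=1$. Combining (B.5)–(B.8) gives

$$a^\top S_La\ge\frac{|\mathcal T|}{16}a^\top\Omega_La-Cn^2e^{-k}.$$

Since $a^\top\Omega_La\ge\kappa^{-1}\ge e^{-\ell}$, this proves (A.1). Combining (B.6), (B.7) and (B.9) gives

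$$\sum_{t=N-L+1}^Ny_t(a)^2\le Ca^\top S_La+Cn^2e^{-k}.$$

The last term is absorbed by (A.1), which proves (A.2). $\square$

### B.3 Proof of Theorem 1

We first train on $w_1,\dots,w_N$ and forecast $w_{N+1},\dots,w_{N+L}$ in turn. For a matrix $M$ with singular values $\sigma_j$, define

$$\nu_\delta(M)=\sum_j\min(\sigma_j^2,\delta^2)=\min_{M=M_1+M_2}\{\delta^2{\rm rank}\,M_1+\|M_2\|_{\rm F}^2\}.$$

The minimum is attained with $\|M_2\|\le\delta$.

**A random target.** Let $U_m$ and $Z_m$ have rows $(u_t^m)^\top$ and $(z_t^m)^\top$ for $0\le t\le N-m$, each divided by $(N-m+1)^{1/2}$. Put $V_u=U_1^\top U_1$ and

$$A_m=\Theta_m^{-1}\widehat T_m\Theta_m^{-\top}=(U_m+Z_m)^\top(U_m+Z_m),\qquad\Xi_m=U_m^\top U_m-I_m\otimes V_u,$$

$$B_m=A_m-\Xi_m=I_m\otimes V_u+U_m^\top Z_m+Z_m^\top U_m+Z_m^\top Z_m.\tag{B.10}$$

We compare $Q_m$ with $\bar T_m=\Theta_mB_m\Theta_m^\top$, rather than with the population covariance. This is what removes the need for mixing.

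Let $\mathcal G_0\in\mathcal F_N$ be the event on which (A.1) holds, $\sum_{t=1}^N|w_t|^2\le e^{7\ell}$, and $\|U_m^\top U_m-I\|\le\delta_m/80$ for $m=1,2,4,\dots,L$. Let $\mathcal G\subset\mathcal G_0$ also require (A.2) and $\sum_{t=0}^Nu_t^L(u_t^L)^\top\preceq2NI$. For large $C_0$, Proposition 2, Lemma 2 and (B.1) give $\mathbb P(\mathcal G^c)\le e^{-2\ell}$.

Work on $\mathcal G_0$. As $\Theta_L$ is lower triangular, (A.1) implies $A_m\succeq I/40$ for all these $m$. Also $\|\Xi_m\|\le\delta_m/40$. So $\bar T_m$ satisfies the constraint in (4). Put

$$\epsilon_m=\|Q_m-\bar T_m\|_{\widehat T_m},\qquad\nu_m=\nu_{\delta_m}(Z_m)+\sum_j\min\{\tau_j(m),\delta_m^2\}.$$

Note that $\epsilon_1=0$, because $\Xi_1=0$.

**The recursion.** Fix $m<L$, and write $\delta=\delta_{2m}$ and $\nu=\nu_m+\nu_{2m}$. Call a matrix *small* if it equals $M_1+M_2$ with

$${\rm rank}\,M_1\le C\nu/\delta^2,\qquad\|M_2\|\le C\delta,\qquad\|M_2\|_{\rm F}^2\le C\nu.$$

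A sum of boundedly many small matrices is small. So is the product of a small matrix with a matrix that is the sum of a bounded matrix and a small one. The matrices $Z_m$ and $Z_{2m}$ are small, and $\|U_m\|,\|U_{2m}\|\le2$. By (B.10), both $B_m\oplus B_m$ and $B_{2m}$ differ from $I_{2m}\otimes V_u$ by small matrices.

Write

$$\Theta_{2m}=(\Theta_m\oplus\Theta_m)J,\qquad J=\begin{pmatrix}I&0\\K&I\end{pmatrix}.$$

By (B.2), $z_m^m-Ku_0^m$ is $\mathcal F_0$-measurable. Hence $KK^\top\preceq{\rm Cov}(z_m^m)$, and $J-I$ is small. It follows that

$$\Delta=JB_{2m}J^\top-B_m\oplus B_m$$

is small. Put $G=JA_{2m}J^\top$ and $G'=A_m\oplus A_m$. Then

$$G-G'=\Delta+J\Xi_{2m}J^\top-\Xi_m\oplus\Xi_m,$$

which is the sum of a matrix of rank at most $C\nu/\delta^2$ and a matrix of norm at most $C\delta$.

Let $\mathcal N$ be the intersection of the kernels of the low-rank parts of $\Delta$ and $G-G'$. Its codimension is at most $C\nu/\delta^2$. Since $G'\succeq I/40$, we have

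$$G\succeq(1-C\delta)G'\ \text{ on }\mathcal N,\qquad\|\Delta\|_{G',\mathcal N}\le C\nu^{1/2}.$$

Congruence by $(\Theta_m\oplus\Theta_m)^{-1}$ maps $\widehat T_{2m}$ to $G$, maps $\widehat T_m\oplus\widehat T_m$ to $G'$, and maps $\bar T_{2m}-\bar T_m\oplus\bar T_m$ to $\Delta$. Lemma 1 and the triangle inequality now give

$$\epsilon_{2m}\le(1+C\delta_{2m})\sqrt2\,\epsilon_m+C(\nu_m+\nu_{2m})^{1/2}.$$

The $\delta_m$ grow geometrically, so $\prod_m(1+C\delta_m)\le C$. Dividing by $(2m)^{1/2}$ and iterating, we obtain

$$\epsilon_L/L^{1/2}\le C\sum_m(\nu_m/m)^{1/2},$$

where the sum has $O(\ell)$ terms.

Splitting $Z_m$ along the eigenspaces of ${\rm Cov}(z_t^m)$ shows that, for $\delta\le1$,

$$\mathbb E\nu_\delta(Z_m)\le\sum_j\min\{\tau_j(m),\delta^2\}\le2\sum_{j\le qm}\min(\rho_j^2,\delta^2).$$

For $j\le qm$ we have $m\ge\lceil j/q\rceil$. Moreover, $\delta_m^2/m\le Cq\ell/n$ and $1/L\le Cq\ell^4/n$. Comparing with (3), we obtain $\mathbb E\nu_m\le Cm\ell\Psi_n$, and therefore

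$$\mathbb E(\epsilon_L^2;\mathcal G_0)\le CL\ell^3\Psi_n,\qquad\mathbb E\nu_1(Z_L)\le2\sum_{j\le qL}\rho_j^2\le CL\ell^4\Psi_n.\tag{B.11}$$

**A divergence bound.** For positive definite matrices $A$ and $B$ of the same size, let

$$\mathcal D(A,B)={\rm tr}(B^{-1}A-I)-\log\det(B^{-1}A).$$

Put $Q'=\Theta_L^{-1}Q_L\Theta_L^{-\top}$ and $\mathbf V=I_L\otimes V_u$. On $\mathcal G_0$ we have $I/80\preceq A_L/2\preceq Q'\preceq2A_L\preceq2e^{8\ell}I$. So the eigenvalues $\lambda_i$ of $\mathbf V^{-1}Q'$ lie in $[c,e^{C\ell}]$, and

$$\mathcal D(\mathbf V,Q')=\sum_i(\lambda_i^{-1}+\log\lambda_i-1)\le C\ell\sum_i\min\{1,(\lambda_i-1)^2\}\le C\ell\,\nu_1(Q'-\mathbf V).$$

Split $Z_L=Z'+Z''$ so as to attain $\nu_1(Z_L)$, and let $\Pi$ project onto $\ker Z'$. On this subspace $A_L\preceq CI$, so $\|\Pi(Q'-B_L)\Pi\|_{\rm F}\le C\epsilon_L$. By (B.10), $\|\Pi(B_L-\mathbf V)\Pi\|_{\rm F}\le C\|Z''\|_{\rm F}$. The remaining part of $Q'-\mathbf V$ has rank at most $2\,{\rm rank}\,Z'$. Hence $\nu_1(Q'-\mathbf V)\le C\{\epsilon_L^2+\nu_1(Z_L)\}$, and (B.11) gives

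$$\mathbb E\{\mathcal D(\mathbf V,Q');\mathcal G_0\}\le CL\ell^5\Psi_n.\tag{B.12}$$

**The next window.** Write $Q_L=\Gamma\Lambda\Gamma^\top$, where $\Gamma$ is block unit lower triangular and $\Lambda=\Lambda_1\oplus\dots\oplus\Lambda_L$. Put $\Phi=\Gamma^{-1}\Theta_L$. Then $\Phi$ is block unit lower triangular, $Q'^{-1}=\Phi^\top\Lambda^{-1}\Phi$, and

$$\mathcal D(\mathbf V,Q')=\sum_k\mathcal D(V_u,\Lambda_k)+\|\Lambda^{-1/2}(\Phi-I)\mathbf V^{1/2}\|_{\rm F}^2.\tag{B.13}$$

Drop the superscript $L$. The residuals of the successive regressions on the window $x_N$ are $\Gamma^{-1}x_N$. So the errors $w^*_{N+k}-\hat w_k$ stack to $(\Phi-I)u_N^L+\Phi z_N$, and

$$\sum_k|\hat w_k-w_{N+k}^*|_{\Lambda_k}^2\le2|\Lambda^{-1/2}(\Phi-I)u_N^L|^2+2z_N^\top Q'^{-1}z_N.$$

The vector $u_N^L$ is independent of $\mathcal F_N$. By (B.13), on $\mathcal G_0$ the first term has conditional mean at most $4\mathcal D(\mathbf V,Q')$.

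For the second term, put $G_t=NI+\sum_{i=0}^tz_iz_i^\top$ and $G_{-1}=NI$. On $\mathcal G$, (A.1), (A.2) and the bound on the innovations give $G_N\preceq CNA_L\preceq CNQ'$. Thus

$$z_N^\top Q'^{-1}z_N\le CNz_N^\top G_N^{-1}z_N.$$

As in Lai and Wei (1982), $z_t^\top G_t^{-1}z_t\le\log\det G_t-\log\det G_{t-1}$. By stationarity, the mean of the left side is nonincreasing in $t$. Summing over $t$ and applying Jensen's inequality gives

$$N\,\mathbb E(z_N^\top G_N^{-1}z_N)\le\sum_j\log\{1+2\tau_j(L)\}\le C\ell\sum_{j\le qL}\rho_j^2.$$

Put $\mathcal L_k=|\hat w_k-w_{N+k}^*|_{\Lambda_k}^2+\mathcal D(V_u,\Lambda_k)$. With (B.11)–(B.13), we have shown that

$$\frac1L\sum_k\mathbb E(\mathcal L_k;\mathcal G)\le C\ell^5\Psi_n.\tag{B.14}$$

**Averaging.** For each $k$, shift time so that $N+k$ becomes $n+1$. This produces the pair $(\hat w_k,\Lambda_k)$ of Step 3. Let $\mathcal A$ be the intersection of the $L$ shifted copies of $\mathcal G$, so that $\mathbb P(\mathcal A^c)\le e^{-\ell}$. Let $\bar{\mathcal L}$ be the average of the shifted $\mathcal L_k$. By stationarity and (B.14), $\mathbb E(\bar{\mathcal L};\mathcal A)\le C\ell^5\Psi_n$.

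The forecast $\hat w$ minimizes $w\mapsto L^{-1}\sum_k|\hat w_k-w|^2_{\Lambda_k}$. Completing the square gives $|\hat w-w^*_{n+1}|_{\widehat V}^2\le\bar{\mathcal L}$.

Suppose that $\mathcal A$ holds and $\bar{\mathcal L}\le1$. At least half of the $k$ then have $\mathcal D(V_u,\Lambda_k)\le2$, and for these $\Lambda_k\preceq2e^3I$. Hence $\widehat V\preceq4e^3I$. It follows that $\min\{1,|\hat w-w^*_{n+1}|^2\}\le4e^3\bar{\mathcal L}$ on all of $\mathcal A$, which proves (5).

Twice the divergence in (6) equals $|\hat w-w^*_{n+1}|_{\widehat V}^2+\mathcal D(I,\widehat V)$. Convexity in the precision matrix gives $\mathcal D(I,\widehat V)\le L^{-1}\sum_k\mathcal D(I,\Lambda_k)$. Also

$$\mathcal D(I,\Lambda_k)=\mathcal D(V_u,\Lambda_k)+\mathcal D(I,V_u)+{\rm tr}\{(\Lambda_k^{-1}-V_u^{-1})(I-V_u)\}.$$

On $\mathcal A$ we have $\Lambda_k\succeq I/80$ and $I/2\preceq V_u\preceq2I$. Therefore $\|\Lambda_k^{-1}-V_u^{-1}\|_{\rm F}^2\le C\mathcal D(V_u,\Lambda_k)$, and the right side of the last display is at most $C\{\mathcal D(V_u,\Lambda_k)+\|V_u-I\|_{\rm F}^2\}$. Since $\mathbb E\|V_u-I\|_{\rm F}^2=q(q+1)/N$, we obtain (6). $\square$

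### B.4 Proof of Theorem 2

Let $\psi_j$ be the $j$th term of $\Psi_n(\varrho)$, and let $r$ maximize $j\psi_j$. Then $\Psi_n(\varrho)\le(1+\log n)r\psi_r$, and we may assume that $\psi_r>0$. Apply Lemma 4 with

$$q_2=\lfloor q/2\rfloor,\qquad q_1=\min(r,q_2),\qquad m=\lfloor r/q_1\rfloor,\qquad\sigma^2=c\min\Big\{\frac{\varrho_r^2}{mq\log n},\frac1n\Big\},$$

and fill the remaining coordinates with white noise. For small $c$ we have $\|H\|_\infty\le\varrho_r/2$. By (B.4), the series lies in $\mathcal P(\varrho)$.

Since $q_1m\ge r/2$ and $m\le3\lceil r/q\rceil$, the loss is at least $cr\psi_r/\log n$ with probability at least $1/2$. $\square$

### B.5 Proof of Proposition 1

Put $q_2=\min(\lfloor q/2\rfloor,n)$. Let the noise be $\varepsilon_t+H\omega_t$ in the $r$ signal coordinates, $\omega_t$ in $q_2$ further coordinates, and standard white noise elsewhere. Give the entries of $H$ independent $N(0,c/n)$ priors. With probability at least $0.9$ we have $\|H\|\le1$, and then $I/4\preceq R\preceq4I$ and $V\preceq CI$.

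Let $y_t$ be the sum of $\varepsilon_t$ and the $r$ signal coordinates. The observed signal block is $y_t+H\omega_t$. Its ideal forecast is $\sum_{k\ge1}g_ky_{n+1-k}$, where the $g_k$ are the prediction coefficients of a fixed invertible ARMA(1,1) process, and $g_1\ne0$.

Reveal $\{\omega_t\}$ and $\{y_t\}_{t\le0}$. The ideal forecast is then a known vector minus $H\xi$, where $\xi=\sum_{k=1}^ng_k\omega_{n+1-k}$. The conditional covariance of each coordinate of $(y_1,\dots,y_n)$ is at least $I$. So the rows of $H$ are independent and Gaussian under the posterior, with precision at most $(n/c)I+\sum_{t=1}^n\omega_t\omega_t^\top$.

With probability at least $0.9$, this precision is at most $CnI$ and $|\xi|^2\ge cq_2$. Each of the $r$ coordinates of $H\xi$ then has posterior variance at least $cq_2/n$. We conclude as in Lemma 4. $\square$

### B.6 Proof of Theorem 3

Put $q=pd$. Then $(q/n)^\gamma\asymp d^{-2\beta}\asymp\eta_n$ and $q\le2n$.

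If $n<q\ell^4/c_0$, the asserted upper bound is at least a constant and holds trivially. Otherwise, since $\|V\|\le3$,

$$\|\widehat{\mathbf W}-\mathbf W^*\|^2\le6|\hat w-w^*_{n+1}|_V^2+2\|\mathbf W^{*(d)}-\mathbf W^*\|^2.$$

Theorem 1 and Remark 2.1(i) complete the upper bound.

For the lower bound, put $r=\max\{1,\lfloor(n/q)^{1/(2\alpha)}\rfloor\}$. The assumption on $p$ gives $r\le p$. Use (B.3) with $m=1$, $q_1=r$ and $q_2=q$. Let the $l$th coefficient of each curve be $l^{-1}$ times one of the following variables:

- a coordinate of $y_t$, for $l=1$ in the first $r$ curves;
- a coordinate of $\omega_t$, for $2\le l\le d+1$;
- an independent standard white noise otherwise.

Apply Lemma 4 with $\sigma^2=c/n$. For small $c$, we obtain $\|H\|\le r^{-\alpha}/2$ and $\|H\|_{\rm F}^2\le d^{-2\beta}$. By (B.4), $\rho_j\le j^{-\alpha}$. The mean squared truncation error at level $d'$ is at most $\|H\|_{\rm F}^2$ for $d'\le d$, and is zero for $d'>d$. So the series belongs to $\mathcal C(\alpha,\beta)$. Its loss is at least $crq/n\asymp\eta_n$ with probability at least $1/2$. $\square$

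### B.7 Proof of Theorem 4

**(i)** Choose $\mu=(S,d,\sigma^2)$ with $v_{S,d}\le\sigma^2\le e^{1/n}v_{S,d}$. Put $K=n-n'+1$, and let $\bar f$ be the average of the $f^{(k)}$. By stationarity the mixture weights telescope, so

$$\sum_{k=0}^{K-1}\mathbb E\{-\log f^{(k)}(Y_{n+1})\}=\mathbb E\Big\{-\log\sum_{\mu'}\pi_{\mu'}\prod_{t=1}^Kf_{t,\mu'}(Y_t)\Big\}\le\log\frac1{\pi_\mu}+K\,\mathbb E\{-\log f_{n+1,\mu}(Y_{n+1})\}.$$

Let $Y^*_{S,d}$ be the ideal forecast from the past of $w^{S,d}$. Subtracting the conditional entropy of $Y_{n+1}$ and using convexity gives

$$\mathbb E\,{\rm KL}\{N(Y^*,v)\|\bar f\}\le\frac{\log(1/\pi_\mu)}K+\frac12\log\frac{v_{S,d}}v+\mathbb E\,{\rm KL}\{N(Y^*_{S,d},v_{S,d})\|f_{n+1,\mu}\}.$$

Here $\log(1/\pi_\mu)\lesssim|S|\log(ep/|S|)+\ell$.

Put $\Delta=(\widehat Y_{n+1,\mu}-Y^*_{S,d})^2/v_{S,d}$, which is at most the loss of the vector forecast. The first component of $f_{n+1,\mu}$ bounds the last divergence by $\Delta/2+3/n$. The second bounds it by $C\ell+e^{-\ell}(Y^*_{S,d})^2$. Its mean is therefore at most

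$$C\ell\,\mathbb E\min(1,\Delta)+4/n\lesssim\ell^6\Psi_n^{S,d}+\ell/n,$$

by Theorem 1 with sample size $n'$.

Since $\widehat Y$ is the median of $\bar f$, Pinsker's inequality gives $\min\{1,(\widehat Y-Y^*)^2/v\}\le C\,{\rm KL}\{N(Y^*,v)\|\bar f\}$. This proves (i).

**(ii)** Put $d=\lceil\{n/(sr)\}^{1/(2\beta+1)}\rceil$. The upper bound follows from (i) and $\Psi_n^{S,d}\le r(sd+1)/n$. It is trivial if the dimension is too large for admissibility.

For the first term of the lower bound, use (B.3) with $q_1=1$, $m=r$ and $q_2=sd$. Take $Y_t=y_t$, and place $\omega_t$ in the first $d$ coefficients of $s$ curves, scaled as in Section B.6. Lemma 4 with $\sigma^2=c/n$ gives $\|H\|_\infty\le1/2$ and $\|H\|_{\rm F}^2\le d^{-2\beta}$. Now $\log(v_{S,d'}/v)$ is at most $\|H\|_{\rm F}^2$ for $d'<d$, and vanishes for $d'\ge d$. So the series is in the class, and the risk is at least $crsd/n\asymp(sr/n)^{2\beta/(2\beta+1)}$.

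The second term matters only if $s\le p/4$ and $s\log(p/s)$ exceeds a large constant. In that case there is a set $\mathcal V\subset\{0,1\}^p$ of vectors with $s$ ones, with pairwise Hamming distances at least $s/2$, and with $\log|\mathcal V|\ge cs\log(p/s)$ (Massart, 2007, Lemma 4.10).

Let $Y_t=b\theta^\top\omega_{t-1}+\varepsilon_t$, where $\theta\in\mathcal V$, $\omega_t$ contains the first coefficients of the $p$ curves, and $sb^2=c\min\{1,s\log(p/s)/n\}$. These series lie in the class, and the divergence between any two laws of the data is at most $nsb^2$.

The vector $\omega_n$ is independent of the remaining data. Given those data, a forecast is a function of $\omega_n$. In the metric $[\mathbb E\min\{1,(f-g)^2(\omega_n)\}]^{1/2}$, the functions $b\theta^\top\omega_n$ have squared separation at least $csb^2$. Fano's inequality now bounds the maximal risk below by $csb^2$. $\square$
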